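# Flat connections and Turaev's self-intersection map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved that, for one connection on the 1-forms of a surface groupoid and one framing, the triple divergence of the intersection double bracket is Turaev's self-intersection map. We compute this divergence for every flat connection. Its two components are always the two components of Turaev's map, for two possibly different integral framings, and the modular vector field is the difference of these framings. We determine exactly which framings come from flat connections and which come from free generating systems. We also classify the operations given by connections with traceless curvature.

## 1. Introduction

### 1.1 Setting

Let $\mathbb K$ be a field of characteristic zero. Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and let $V\subset\partial\Sigma$ be any non-empty finite set. A boundary component disjoint from $V$ is called *unmarked*.

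Let $A$ be the groupoid algebra of $\mathscr G=\pi_1(\Sigma,V)$, let $S$ be the span of the identities $1_v$, and put $\Omega^1=\Omega^1_SA$. For a bimodule $M$ write $|M|=M/[A,M]$. The free homotopy classes of loops form a basis of $|A|$, and $\mathbf 1$ denotes the constant loop.

Put $B=A\otimes A^{\rm op}$ and $R=S\otimes S^{\rm op}$. A *connection* is a linear map $\nabla\colon\Omega^1\to\Omega^1_RB\otimes_B\Omega^1$ satisfying the Leibniz rule. It is *flat* if $\nabla^2=0$. A free generating system $\mathcal C$ of $\mathscr G$ has $N=\#V-\chi(\Sigma)$ elements. It defines a flat connection $\nabla_{\mathcal C}$ by $\nabla_{\mathcal C}(\omega_c)=0$ for $c\in\mathcal C$, where $\omega_c=(dc)c^{-1}$.

Let $\kappa$ be the intersection double bracket. Taniguchi [T2] attaches to each connection the map
$$\mu^\nabla:=-\phi_{\kappa,\nabla}\colon A\to(|A|\otimes A)\oplus(A\otimes|A|),\qquad a\mapsto-\mathrm{TDiv}^\nabla(\kappa(a,\cdot)).$$
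It induces a map $\delta^\nabla\colon|A|\to|A|^{\otimes2}$ and determines a *modular vector field* $\mathbf m_\nabla\colon A\to A\otimes|A|$.

A *framing* is a homotopy class of nowhere-zero vector fields that are positively tangent to $\partial\Sigma$ near $V$. A framing $f$ defines Turaev's self-intersection map $\mu^f=\mu^f_r+\mu^f_l$ and the framed Turaev cobracket $\delta^f$ [Tu, AKKN]. Framings form a torsor over $H^1(\Sigma,V;\mathbb Z)$, normalised by $\mathrm{rot}^{f+\eta}=\mathrm{rot}^f+\eta$. Allowing $\eta\in H^1(\Sigma,V;\mathbb K)$ gives the *$\mathbb K$-framings* of Kawazumi [K].

### 1.2 Previous results

- Alekseev, Kawazumi, Kuno and Naef [AKKN] express $\mu^f$, for one base point and any framing, through a framing-dependent divergence. They also show that the divergences attached to two free generating systems of a free group differ by an integral homology class.
- Taniguchi reformulated divergences in terms of connections [T1]. For one base point on each boundary component, he proved $\mu^{\nabla_{\mathcal C}}=\mu^f$ for one particular pair $(\mathcal C,f)$ [T2, Theorem 5.10]. He also proved that $\mathbf m_\nabla=0$ implies that $\delta^\nabla$ is skew-symmetric.
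- In [T3, §4] he modified this connection to obtain the cobracket $\delta^f$ for any framing.
- For free associative algebras, Baudat [B] proves a uniqueness theorem for degree-zero divergence cocycles.

The results on surfaces start from a framing or a generating system and construct a divergence. To my knowledge, what an arbitrary flat connection computes has not been determined.

### 1.3 New results

For $v\in V$, let $\zeta_v$ be the simple arc parallel to the boundary from $v$ to the next base point $v^+$ in the positive direction. Put
$$\mathrm{ind}_vf=\tfrac12-\mathrm{rot}^f(\zeta_v).$$
A framing or $\mathbb K$-framing is *admissible* if every unmarked boundary component has rotation number $0$. A framing is *effective* if it is admissible and $\mathrm{ind}_vf\ge0$ for all $v$.

We will see that $\sum_v\mathrm{ind}_vf=N$ for admissible $f$. So for one base point, every admissible framing is effective. In the setting of [T2], a framing is effective exactly when each positively oriented boundary component has rotation number at most $1$.

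**Theorem A.** *For every flat connection $\nabla$ there is a unique pair of framings $(f_r,f_l)$ such that*
$$\mu^\nabla=\mu_r^{f_r}+\mu_l^{f_l}.$$
*The pairs that occur are exactly the pairs of effective framings. With $W=\ker\nabla$, we have for all $v\in V$ and $\gamma\in\mathscr G$*
$$\mathrm{ind}_vf_l=\dim1_vW,\qquad\mathrm{ind}_vf_r=\dim W1_v,\qquad\mathbf m_\nabla(\gamma)=(f_l-f_r)(\gamma)\;\gamma\otimes\mathbf 1.$$

**Corollary.** *Let $\nabla$ be flat. Then $\mu^\nabla$ is Turaev's map for some framing if and only if $\mathbf m_\nabla=0$. The map $\delta^\nabla$ is a framed Turaev cobracket if and only if it is skew-symmetric.*

In particular, for flat connections skew-symmetry alone forces the co-Jacobi identity.

**Theorem B.** *For every free generating system $\mathcal C$ there is a unique framing $f_{\mathcal C}$ with $\mu^{\nabla_{\mathcal C}}=\mu^{f_{\mathcal C}}$. The framings $f_{\mathcal C}$ are exactly the effective framings, with one exception. If $\Sigma$ is an annulus with both components marked, then exactly two of the infinitely many framings with all indices equal to $1$ occur.*

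Call $\nabla$ *trace-flat* if $\mathrm{Tr}(\nabla^2)$ vanishes in $\Omega^\bullet_RB$ modulo graded commutators. Let $\sigma$ be the Kawazumi–Kuno action of $|A|$ on $A$. For $q=q'\otimes q''\in|A|^{\otimes2}$, in Sweedler notation, put
$$H_q(\gamma)=q'\otimes\sigma(q'')(\gamma)+\sigma(q')(\gamma)\otimes q''.$$

**Theorem C.** *The maps $\mu^\nabla$ with $\nabla$ trace-flat are exactly the maps $\mu_r^{\xi_r}+\mu_l^{\xi_l}+H_q$, where $\xi_r,\xi_l$ are admissible $\mathbb K$-framings and $q\in|A|^{\otimes2}$. Those with $\mathbf m_\nabla=0$ are exactly the maps $\mu^\xi+H_q$ with $\xi$ admissible and $q$ skew-symmetric. If $\xi$ is not admissible, then no connection satisfies $\mu^\nabla=\mu^\xi$.*

The main step is Proposition 8. Two flat connections differ by an invertible matrix over $B$. On representation varieties its determinant is a unit on a product of general linear groups, hence a monomial in determinants. The exponents give the two integral framings.

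## 2. Preliminaries

### 2.1 Loop operations

Paths are composed from left to right, and $\gamma$ runs from $s(\gamma)$ to $t(\gamma)$. Near a base point, draw $\Sigma$ as the upper half-plane with its boundary oriented from left to right.

We represent paths by generic immersions normal to $\partial\Sigma$. Their ends $\gamma^s,\gamma^t$ are distinct points in short intervals around the base points. For two ends, $e>e'$ means that they lie in the same interval with $e$ to the right of $e'$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Place the ends of $\alpha$ to the left of those of $\beta$. Let $\varepsilon_p$ be the local intersection sign at $p$, and let $\alpha_{sp},\alpha_{pt}$ be the parts of $\alpha$ before and after $p$. Then
$$\kappa(\alpha,\beta)=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\beta_{sp}\alpha_{pt}\otimes\alpha_{sp}\beta_{pt},\qquad\alpha\cdot\beta=\sum_p\varepsilon_p.$$
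The action $\sigma(|x|)(\gamma)=\mathrm{mult}\,\kappa(x,\gamma)$ inserts the free loop $x$ into $\gamma$ at each intersection point, with sign.

A double point $p$ of $\gamma$ splits it into a loop $\gamma'_p$ and a remaining path $\gamma''_p$. Let $\varepsilon_p$ be the intersection sign of the first branch with the second. By definition:

- $\mu_r^f(\gamma)=\sum_p\varepsilon_p|\gamma_p'|\otimes\gamma_p''$, for a representative with rotation number $-\frac12$ and $[\gamma^s>\gamma^t]=0$;
- $\mu_l^f(\gamma)=-\sum_p\varepsilon_p\gamma_p''\otimes|\gamma_p'|$, for a representative with rotation number $\frac12$ and $[\gamma^t>\gamma^s]=0$.

These operations are well defined by the usual check on local moves [KK; AKKN, §2], which does not depend on how $V$ is distributed on the boundary.

A positive monogon adds $1$ to the rotation number and has sign $-1$. Exchanging the two ends of a loop preserves the rotation number and creates one double point. Its sign is $-1$ if the initial end moves left, and $+1$ if it moves right. So for an arbitrary representative,
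$$\begin{aligned}
\mu_r^f(\gamma)&=\sum_p\varepsilon_p|\gamma'_p|\otimes\gamma''_p+(\tfrac12+\mathrm{rot}^f\gamma)\,\mathbf 1\otimes\gamma-[\gamma^s>\gamma^t]\,|\gamma|\otimes1_{s(\gamma)},\\
\mu_l^f(\gamma)&=-\sum_p\varepsilon_p\gamma''_p\otimes|\gamma'_p|+(\tfrac12-\mathrm{rot}^f\gamma)\,\gamma\otimes\mathbf 1-[\gamma^t>\gamma^s]\,1_{s(\gamma)}\otimes|\gamma|.
\end{aligned}\tag{1}$$
For $\mathbb K$-framings we take (1) as the definition.

Let $\mathrm{fd}$ be the identity on $A\otimes|A|$ and the flip on $|A|\otimes A$. Since $|\gamma|=0$ unless $\gamma$ is a loop, (1) gives
$$\mu_r^{f+\eta}(\gamma)=\mu_r^f(\gamma)+\eta(\gamma)\,\mathbf 1\otimes\gamma,\qquad\mu_l^{f+\eta}(\gamma)=\mu_l^f(\gamma)-\eta(\gamma)\,\gamma\otimes\mathbf 1,\tag{2}$$
$$\mathrm{fd}\,\mu^f(\gamma)=\gamma\otimes\mathbf 1-1_{s(\gamma)}\otimes|\gamma|.\tag{3}$$
If $\gamma$ is a loop and $\hat\gamma$ is its smooth closure, then $\mu^f(\gamma)$ projects in $|A|^{\otimes2}$ to
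$$\delta^f|\gamma|=\sum_p\varepsilon_p|\gamma'_p|\wedge|\gamma''_p|+\mathrm{rot}^f(\hat\gamma)\,\mathbf 1\wedge|\gamma|,\tag{4}$$
where $x\wedge y=x\otimes y-y\otimes x$.

For composable paths, $\mu=\mu^f$ satisfies the product formula of [AKKN]:
$$\mu(\alpha\beta)=\mu(\alpha)\beta+\alpha\mu(\beta)+(|\cdot|\otimes\mathrm{id})\kappa(\alpha,\beta)+(\mathrm{id}\otimes|\cdot|)\kappa(\beta,\alpha).\tag{5}$$
To see this for $\mu_r^f$, order the ends in each interval as $\alpha^s,\alpha^t,\beta^s,\beta^t$ from left to right. Join $\alpha^t$ to $\beta^s$ by a U-turn. The result has rotation number $-\frac12-\frac12+\frac12=-\frac12$, and its double points are those of $\alpha$, those of $\beta$, and $\alpha\cap\beta$. For $\mu_l^f$, reverse the order of the ends.

### 2.2 Duality

For $h\in H_1(\Sigma,V)$ define $h^\vee\in H^1(\Sigma,V)$ by $h^\vee(\gamma)=\gamma\cdot h$. Write $\partial h=\sum_v(\partial h)_v\,v$, where $\partial[\beta]=t(\beta)-s(\beta)$.

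The arc $\zeta_v$ crosses each end of $\beta$ at $v$ once, so
$$\kappa(\zeta_v,\beta)=[s(\beta)=v]\,\zeta_v\otimes\beta-[t(\beta)=v]\,\beta\zeta_v\otimes1_v.\tag{6}$$

**Lemma 1.** *Over $\mathbb Z$ or $\mathbb K$, the classes $h^\vee$ are exactly the classes that vanish on all unmarked components. Moreover,*
$$\mathrm{ind}_v(f+h^\vee)=\mathrm{ind}_vf+(\partial h)_v.$$
*In particular, two admissible framings with the same indices differ by $z^\vee$ for some $z\in H_1(\Sigma;\mathbb Z)$.*

*Proof.* Clearly $h^\vee$ vanishes on unmarked components. For the converse, cap these components with discs to obtain $\hat\Sigma$. Let $I$ be a union of short boundary arcs, one just to the left of each base point, and let $J$ be the closure of $\partial\hat\Sigma\setminus I$. Each component of $J$ is an arc containing exactly one base point.

A class vanishing on the unmarked components comes from $H^1(\hat\Sigma,I)$. By Lefschetz duality [H, Theorem 3.43], it is given by intersection with an element of $H_1(\hat\Sigma,J)$. That element lifts to $H_1(\Sigma,V)$.

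Finally, (6) gives $\zeta_v\cdot h=-(\partial h)_v$, and $\ker\partial=H_1(\Sigma)$. ∎

### 2.3 The triple divergence

For an $S$-linear double derivation $\Theta=\Theta'\otimes\Theta''$, the definition in [T2, §3] is
$$\mathrm{TDiv}^\nabla(\Theta)=\mathrm{Tr}(i_{\Theta^e}\nabla-L_\Theta).$$
We use two general facts from [T2, Lemmas 3.17 and 3.18]. For every connection, $\mu^\nabla$ satisfies (5). Its projection to $|A|^{\otimes2}$ is $\delta^\nabla=-\mathrm{Div}^\nabla\circ\sigma$, where $\mathrm{Div}^\nabla$ is the double divergence, a linear map on derivations.

The modular vector field of [T2], taken with $e=\sum_v1_v\otimes1_v$, is
$$\mathbf m_\nabla(\gamma)=-\mathrm{fd}\,\mu^\nabla(\gamma)+\gamma\otimes\mathbf 1-1_{s(\gamma)}\otimes|\gamma|.\tag{7}$$

We unwind the definition of $\mathrm{TDiv}$ in two situations.

**The connection $\nabla_{\mathcal C}$.** We have $\Omega^1=\bigoplus_cA\omega_cA$ with $A\omega_cA\cong A1_{s(c)}\otimes1_{s(c)}A$. Write $da=\sum_cD'_ca\,dc\,D''_ca$. If $\Theta(c)=x\otimes y$, with summation understood, then
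$$L_\Theta\omega_c=(dx-\omega_cx)\otimes yc^{-1}+x\otimes(dy)c^{-1}.$$
The trace sends a diagonal term $u\omega_cw\otimes z$ to $|u|\otimes zw$, and a diagonal term $z\otimes u\omega_cw$ to $uz\otimes|w|$. Hence
$$\begin{gathered}\mu^{\nabla_{\mathcal C}}(\gamma)=\sum_{c\in\mathcal C}T_c(\kappa(\gamma,c)),\\
T_c(x\otimes y)=|D_c'x|\otimes y\,D_c''x-\mathbf 1\otimes yc^{-1}x+(D_c'y)\,x\otimes|D_c''y|.\end{gathered}\tag{8}$$

**Change of connection.** A difference $\nabla'-\nabla$ is $B$-linear and has a trace in $|\Omega^1_RB|$. Let
$$\theta(\nabla',\nabla)\in(|\Omega^1|\otimes|A|)\oplus(|A|\otimes|\Omega^1|)$$
be the image of this trace under
$$|d(a\otimes\bar b)\,(a'\otimes\bar b')|\mapsto|da\,a'|\otimes|bb'|+|aa'|\otimes|db\,b'|.\tag{9}$$
By its definition in [T2], the contraction $i_{\Theta^e}$ sends the left side of (9) to
$$\Theta''(a)a'\Theta'(a)\otimes|bb'|+|aa'|\otimes\Theta''(b)b'\Theta'(b).$$
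So $\mathrm{TDiv}^{\nabla'}(\Theta)-\mathrm{TDiv}^\nabla(\Theta)$ is obtained from $\theta(\nabla',\nabla)$ by applying the map
$$\iota_\Theta|da\,a'|=\Theta''(a)a'\Theta'(a)$$
to the factors $|\Omega^1|$.

The rule $\beta\mapsto|(d\beta)\beta^{-1}|$ is additive under composition of paths. It therefore defines a linear map $\lambda\colon H_1(\Sigma,V;\mathbb K)\to|\Omega^1|$.

**Lemma 2.** *Suppose that $\mu^\nabla=\mu^f$ and that*
$$\theta(\nabla',\nabla)=\lambda(h)\otimes\mathbf 1-\mathbf 1\otimes\lambda(k)+dq,$$
*where $dq=dq'\otimes q''+q'\otimes dq''$. Then $\mu^{\nabla'}=\mu_r^{f+k^\vee}+\mu_l^{f+h^\vee}+H_q$.*

*Proof.* Take $\Theta=\kappa(\gamma,\cdot)$. For a path $\beta$ and a loop $x$,
$$\iota_\Theta\lambda[\beta]=\sum_p\varepsilon_p\,\gamma_{sp}\beta_{pt}\beta^{-1}\beta_{sp}\gamma_{pt}=(\gamma\cdot\beta)\gamma,$$
$$\iota_\Theta|dx|=\sum_p\varepsilon_p\,\gamma_{sp}x_{pt}x_{sp}\gamma_{pt}=-\sigma(|x|)(\gamma).$$
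Therefore
$$\mu^{\nabla'}(\gamma)-\mu^\nabla(\gamma)=(\gamma\cdot k)\,\mathbf 1\otimes\gamma-(\gamma\cdot h)\,\gamma\otimes\mathbf 1+H_q(\gamma).$$
Now apply (2). ∎

**Lemma 3.** *If $\mu^\nabla=\mu^\xi$ for a connection $\nabla$ and a $\mathbb K$-framing $\xi$, then $\xi$ is admissible.*

*Proof.* Let $x\in|A|$ be the class of an unmarked component. Paths can be chosen disjoint from it, so $\sigma(x)=0$ and hence $\delta^\nabla(x)=0$. By (4), $\mathrm{rot}^\xi(x)\,\mathbf 1\wedge x=0$. Since $\Sigma$ has another boundary component, $x\ne\mathbf 1$. ∎

## 3. Embedded generating systems

Call $\mathcal C$ *embedded* if it is represented by disjoint simple arcs. Such systems exist, because $\Sigma$ deformation retracts onto an embedded graph with vertex set $V$. For $a\in\mathcal C$ put
$$\ell(a)=\sum_{c\in\mathcal C}\big([a^t>c^s]-[a^s>c^s]\big).$$
Since $\mathcal C$ is a basis of $H_1(\Sigma,V;\mathbb Z)$, there is a unique framing $f_{\mathcal C}$ for which each of these arcs $a$ has rotation number $\ell(a)-\frac12$.

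**Proposition 4.** *For embedded $\mathcal C$ we have $\mu^{\nabla_{\mathcal C}}=\mu^{f_{\mathcal C}}$. The framing $f_{\mathcal C}$ is admissible, and $\mathrm{ind}_vf_{\mathcal C}=\#\{c:s(c)=v\}$.*

*Proof.* Slide the ends of $a$ to the left of those of $c$. If $a=c$, first replace $a$ by a parallel copy on its right-hand side. Reading off the crossings gives the following formula, which is of the type introduced by Fock and Rosly [FR]:
$$\begin{aligned}\kappa(a,c)={}&[a=c]\,a\otimes a+[a^s>c^s]\,a\otimes c+[a^t>c^t]\,c\otimes a\\&-[a^s>c^t]\,ca\otimes1-[a^t>c^s]\,1\otimes ac.\end{aligned}$$
Here $1$ denotes the appropriate identity.

Put $E=\mathbf 1\otimes a-a\otimes\mathbf 1$. For $c\ne a$, formula (8) gives
$$T_c(a\otimes c)=T_c(1\otimes ac)=-E,\qquad T_c(c\otimes a)=T_c(ca\otimes1)=0.$$
For $c=a$ it gives
$$T_a(a\otimes a)=a\otimes\mathbf 1,\qquad T_a(a^2\otimes1)=|a|\otimes1,\qquad T_a(1\otimes a^2)=1\otimes|a|-E.$$
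Summing over $c$, we obtain
$$\mu^{\nabla_{\mathcal C}}(a)=\ell(a)E+a\otimes\mathbf 1-[a^s>a^t]\,|a|\otimes1-[a^t>a^s]\,1\otimes|a|.$$
By (1) this equals $\mu^{f_{\mathcal C}}(a)$. By (5), the difference $\mu^{\nabla_{\mathcal C}}-\mu^{f_{\mathcal C}}$ is a derivation. It vanishes on $\mathcal C$, so it is zero. Admissibility follows from Lemma 3.

To find the index, we compute the sum of the coefficients of $\mu_r^{f_{\mathcal C}}(\zeta_v)$ in two ways. By (1) it is
$$\tfrac12+\mathrm{rot}^{f_{\mathcal C}}(\zeta_v)-[v^+=v].$$
For a term $x\otimes y$ of (6), the $|A|\otimes A$ component of $T_c(x\otimes y)$ has coefficient sum $\deg_cx-1$, where $\deg_c$ is the exponent sum of $c$. So by (6) and (8) the same number equals
$$\sum_c\big([s(c)=v]-[t(c)=v]\big)\deg_c\zeta_v-\#\{c:s(c)=v\}.$$
The sum over $c$ is $-(\partial[\zeta_v])_v=1-[v^+=v]$. Comparing the two expressions gives the index. ∎

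By Lemma 1 and Proposition 4, $\sum_v\mathrm{ind}_vf=N$ for every admissible $f$.

For the system of [T2], the ends at the zeroth base point come in blocks $\alpha_i^s,\beta_i^t,\alpha_i^t,\beta_i^s$, followed by blocks $\gamma_j^s,\delta_j^t,\gamma_j^t$. Thus $\ell$ takes the values $1,0,1,2g+j$ on $\alpha_i,\beta_i,\gamma_j,\delta_j$. This recovers the framing and the main theorem of [T2].

## 4. Rigidity of flat connections

A *frame* is a family of elements $w_i\in1_{u_i}\Omega^11_{v_i}$ such that the map
$$\bigoplus_iBp_i\to\Omega^1,\qquad(b_i)\mapsto\sum_ib_iw_i,$$
is an isomorphism, where $p_i=1_{u_i}\otimes\bar1_{v_i}$. We call $(u_i,v_i)$ the *type* of $w_i$. A frame is finite, because $\Omega^1$ is finitely generated.

A frame determines a flat connection by $\nabla w_i=0$, and the kernel of this connection is the linear span of the $w_i$. For example, $(\omega_c)$ is a frame with types $(s(c),s(c))$.

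The next lemma is an instance of the known equivalence between flat connections and descent data [Nu].

**Lemma 5.** *Every flat connection comes from a frame.*

*Proof.* For a left $B$-module $M$, the map $b\otimes m\mapsto db\otimes m$ identifies $(B/R)\otimes_RM$ with $\Omega^1_RB\otimes_BM$ [CQ, §2]. Under these identifications, $\nabla^2=-(\mathrm{id}\otimes\nabla)\circ\nabla$.

Put $W=\ker\nabla$, which is an $R$-module. Since $R$ is semisimple, tensor products over $R$ are exact. Hence $\ker(\mathrm{id}\otimes\nabla)=(B/R)\otimes_RW$.

By flatness, for each $m\in\Omega^1$ we can therefore write $\nabla m=\sum db_i\otimes w_i$ with $w_i\in W$. Then $m-\sum b_iw_i\in W$. So the map $B\otimes_RW\to\Omega^1$ is surjective.

Suppose that $\sum b_iw_i=0$ with $w_i\in W$. Applying $\nabla$ shows that $\sum b_i\otimes w_i$ vanishes in $(B/R)\otimes_RW$. So it lies in $R\otimes_RW=W$, on which the map is injective.

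Thus $B\otimes_RW\cong\Omega^1$, and the union of bases of the spaces $1_uW1_v$ is a frame. ∎

Fix a free generating system $\mathcal C$. Let $X_m=\mathrm{Hom}(\mathscr G,GL_m)=GL_m^{\mathcal C}$, regarded as a variety over an algebraic closure of $\mathbb K$.

A point $\rho\in X_m$ defines a representation of $A$ on $\bigoplus_{v\in V}\bar{\mathbb K}^m$, in which $S$ acts independently of $\rho$. Taking traces gives linear maps $\mathrm{ev}_m$ from $|A|$ to functions on $X_m$, and from $|\Omega^1|$ to 1-forms on $X_m$. If $a,a'$ are paths and $aa'$ is a loop, then
$$\mathrm{ev}_m|aa'|=\mathrm{tr}\,\rho(aa'),\qquad\mathrm{ev}_m|da\,a'|=\mathrm{tr}\big(d\rho(a)\,\rho(a')\big).$$

**Lemma 6.** *The maps $\mathrm{ev}_m$, $m\ge1$, are jointly injective on $|A|$ and on $|\Omega^1|$.*

*Proof.* Every representation of a vertex group extends to $\mathscr G$. Free groups are conjugacy separable [LS, Proposition I.4.8], so finitely many distinct conjugacy classes remain distinct in some finite quotient. The character table of that quotient is invertible. This proves the claim for $|A|$.

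An element of $|\Omega^1|$ has the form $\sum_c|\omega_cz_c|$ with $z_c\in\mathbb K\pi_1(\Sigma,s(c))$. The entries of the matrices $d\rho(c)\rho(c)^{-1}$ form a basis of each cotangent space of $X_m$. So if all evaluations vanish, then $\rho(z_c)=0$ for all $\rho$ and $c$. Taking the regular representation of a finite quotient in which the support of $z_c$ embeds gives $z_c=0$. ∎

We record the simplest change of frame. It follows directly from (9).

**Lemma 7.** *Suppose two frames are related by $w_i=\pm\alpha_iw_i'\beta_i^{-1}$, where $\alpha_i,\beta_i$ are paths. Then their connections satisfy*
$$\theta(\nabla',\nabla)=\lambda\Big(\sum_i[\alpha_i]\Big)\otimes\mathbf 1-\mathbf 1\otimes\lambda\Big(\sum_i[\beta_i]\Big).$$

An arbitrary change of frame gives an answer of the same shape.

**Proposition 8.** *Let $\nabla,\nabla'$ be flat connections, with frames of types $(u_i,v_i)$ and $(u'_j,v'_j)$. There are integral classes $h,k\in H_1(\Sigma,V;\mathbb Z)$ such that*
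$$\theta(\nabla',\nabla)=\lambda(h)\otimes\mathbf 1-\mathbf 1\otimes\lambda(k),$$
$$\partial h=\sum_ju'_j-\sum_iu_i,\qquad\partial k=\sum_jv'_j-\sum_iv_i.$$

*Proof.* The identities can be checked after extending scalars, so assume that $\mathbb K$ is algebraically closed.

Write $w_i=\sum_jP_{ij}w'_j$ and $w'_j=\sum_iQ_{ji}w_i$, with $P_{ij}\in p_iBp'_j$ and $Q_{ji}\in p'_jBp_i$. Then $PQ=\mathrm{diag}(p_i)$ and $QP=\mathrm{diag}(p'_j)$. Since $(\nabla'-\nabla)w_i=\sum_jdP_{ij}\otimes w'_j$, we have
$$\mathrm{Tr}(\nabla'-\nabla)=\sum_{i,j}|dP_{ij}\,Q_{ji}|.$$

The entry $P_{ij}$ is a linear combination of elements $a\otimes\bar b$, with paths $a\colon u_i\to u'_j$ and $b\colon v'_j\to v_i$. For $(\rho,\tau)\in X_m\times X_n$, replace each $a\otimes\bar b$ in $P$ and $Q$ by $\rho(a)\otimes\tau(b)^{\mathsf T}$. This substitution respects products of composable elements. It therefore yields mutually inverse matrices $P_{m,n}$ and $Q_{m,n}$ of regular functions on $X_m\times X_n$. In particular they are square, and $\det P_{m,n}$ is a unit.

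The coordinate ring of $X_m\times X_n$ is a polynomial ring localised at the irreducible polynomials $\det\rho(c)$ and $\det\tau(c)$. By unique factorisation, every unit is a constant times a Laurent monomial in these. So we can define integers $h_c,k_c$ by
$$\det P_{1,1}=\mathrm{const}\cdot\prod_c\rho(c)^{h_c}\tau(c)^{-k_c}.$$
Put $h=\sum h_c[c]$ and $k=\sum k_c[c]$.

On scalar representations, $P_{m,n}=P_{1,1}\otimes I_{mn}$. This determines the exponents for all $m$ and $n$:
$$\det P_{m,n}=\mathrm{const}\cdot\prod_c\det\rho(c)^{\,nh_c}\det\tau(c)^{-mk_c}.$$
By (9) and Jacobi's formula,
$$\begin{aligned}(\mathrm{ev}_m\otimes\mathrm{ev}_n)\,\theta(\nabla',\nabla)&=\mathrm{tr}(dP_{m,n}\,Q_{m,n})=d\log\det P_{m,n}\\
&=n\sum_ch_c\,d\log\det\rho(c)-m\sum_ck_c\,d\log\det\tau(c)\\
&=(\mathrm{ev}_m\otimes\mathrm{ev}_n)\big(\lambda(h)\otimes\mathbf 1-\mathbf 1\otimes\lambda(k)\big).\end{aligned}$$
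The two summands of $\theta$ give the components of this form along $X_m$ and along $X_n$. Tensor products of jointly injective families of linear maps are jointly injective. So Lemma 6 gives the formula for $\theta$.

For the boundaries, take $m=n=1$ and scalars $y_v\in\mathbb K^\times$. Replace $\rho(a)$ by $y_{s(a)}^{-1}\rho(a)y_{t(a)}$. This rescales the rows and columns of $P_{1,1}$ and multiplies its determinant by $\prod_jy_{u'_j}/\prod_iy_{u_i}$. It multiplies the monomial by $\prod_vy_v^{(\partial h)_v}$. This gives $\partial h$. Rescaling $\tau$ in the same way gives $\partial k$. ∎

**Remark.** Proposition 8 extends the lattice theorem of [AKKN] from generating systems to all flat connections. It is a statement about the Dennis trace on $K_1(B)$, and it reflects Waldhausen's vanishing results for Whitehead groups [W]. The principle that the loop coproduct changes by the Dennis trace of a torsion is due to Naef [N] and Naef–Safronov [NS].

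**Proof of Theorem A.** Uniqueness follows from (2). Fix an embedded system $\mathcal C$. By Lemma 5 we may apply Proposition 8 to $\theta(\nabla,\nabla_{\mathcal C})$. Proposition 4 and Lemma 2 then give $\mu^\nabla=\mu_r^{f_r}+\mu_l^{f_l}$, with
$$f_r=f_{\mathcal C}+k^\vee,\qquad f_l=f_{\mathcal C}+h^\vee.$$
Both framings are admissible by Lemma 1. If a frame of $\nabla$ has types $(u'_j,v'_j)$, then
$$\mathrm{ind}_vf_l=\#\{c:s(c)=v\}+(\partial h)_v=\#\{j:u_j'=v\}=\dim1_vW.$$
Likewise $\mathrm{ind}_vf_r=\dim W1_v$. So both framings are effective. The formula for $\mathbf m_\nabla$ follows from (2), (3) and (7).

Conversely, let $f$ be effective. We claim that there are paths $\alpha_c$ starting at $s(c)$ with
$$f=f_{\mathcal C}+\sum_c[\alpha_c]^\vee.$$
The indices of $f$ are non-negative and sum to $N$. So we can choose the paths such that exactly $\mathrm{ind}_vf$ of them end at $v$. By Lemma 1, the two sides then differ by $z^\vee$ with $z\in H_1(\Sigma;\mathbb Z)$. Precede one $\alpha_c$ by a loop of the required class. (If $N=0$, then $\Sigma$ is a disc and $z=0$.) This proves the claim.

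Given effective $f_l$ and $f_r$, choose such paths $\alpha_c$ for $f_l$ and $\beta_c$ for $f_r$. By Lemmas 7 and 2, the frame $(\alpha_c^{-1}\omega_c\beta_c)_c$ realises the pair. ∎

**Proof of the Corollary.** By Theorem A, both conditions in the first assertion are equivalent to $f_r=f_l$. For the second assertion, put $\eta=f_l-f_r$. For a loop $\gamma$,
$$\delta^\nabla|\gamma|=\delta^{f_r}|\gamma|-\eta(\gamma)\,|\gamma|\otimes\mathbf 1.$$
Framed Turaev cobrackets are skew-symmetric by (4). So $\delta^\nabla$ is skew-symmetric exactly when $\eta$ vanishes on loops, and then $\delta^\nabla=\delta^{f_r}$. ∎

The two framings can indeed differ. For embedded $\mathcal C$, the frame $(dc)_{c\in\mathcal C}$ has $f_l=f_{\mathcal C}$ and $f_r=f_{\mathcal C}+\sum_c[c]^\vee$.

## 5. Proof of Theorem B

### 5.1 Existence of the framing

Consider two moves on free generating systems.

- **(I)** Replace $c$ by $c^{-1}$.
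- **(M)** Replace $c$ by $cg$, where $g$ is a path in the other generators and their inverses.

For (I) we have $\omega_c=-c\,\omega_{c^{-1}}c^{-1}$. Lemma 7 gives $\theta=\lambda[c]\otimes\mathbf 1-\mathbf 1\otimes\lambda[c]$.

For (M), the element $\omega_{cg}-\omega_c=c(dg)g^{-1}c^{-1}$ lies in the submodule generated by the other $\omega_{c'}$. So the difference of the two connections has zero diagonal entries, and $\theta=0$.

By Lemma 2, if $\mathcal C$ has a framing $f_{\mathcal C}$ as in the theorem, then so does the new system:
$$\text{(I) adds }[c]^\vee\text{ to the framing, and (M) leaves it unchanged.}\tag{10}$$
The replacement $c\mapsto gc$ is the composite $c\mapsto c^{-1}\mapsto c^{-1}g^{-1}\mapsto gc$. It therefore adds $-[g]^\vee$.

We check that the moves connect any two systems. A *star* at $v_0$ consists of a basis of $\pi_1(\Sigma,v_0)$ and one path $e_v\colon v\to v_0$ for each $v\ne v_0$.

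Given $\mathcal C$, choose a spanning tree of the graph $(V,\mathcal C)$ and direct it towards $v_0$ using (I). Working outwards from $v_0$, use (M) to turn its edges into paths $e_v$. Then replace every other generator $c$ by $e_{s(c)}^{-1}c\,e_{t(c)}$, where $e_{v_0}=1_{v_0}$. The result is a star. Any two stars at $v_0$ are related by the moves: use Nielsen's theorem [LS, §I.4] for the loops, and (M) for the $e_v$.

With Proposition 4, this proves that $f_{\mathcal C}$ exists for every $\mathcal C$. By Theorem A it is unique and effective, and $\mathrm{ind}_vf_{\mathcal C}$ is the out-degree of $v$ in $(V,\mathcal C)$.

### 5.2 Realisation

Any non-negative integers $(o_v)_{v\in V}$ with sum at least $\#V-1$ are the out-degrees of a connected directed multigraph on $V$. To see this, take a graph with these out-degrees and as few components as possible. If it is disconnected, it has too many edges to be a forest, so some edge lies on an undirected cycle. Moving the head of that edge to another component reduces the number of components, a contradiction.

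Let $f$ be effective, and apply this to $o_v=\mathrm{ind}_vf$. The resulting graph has $N$ edges. Its free groupoid is connected with vertex groups of rank $1-\chi(\Sigma)$, so it is isomorphic to $\mathscr G$ by an isomorphism fixing $V$. We obtain a system $\mathcal C$ such that $f_{\mathcal C}$ and $f$ have the same indices. By Lemma 1,
$$f=f_{\mathcal C}+z^\vee,\qquad z\in H_1(\Sigma;\mathbb Z).$$

*Case 1: $\Sigma$ is a disc, or an annulus with an unmarked component.* Then $z^\vee=0$, so $f=f_{\mathcal C}$.

*Case 2: $\pi_1(\Sigma)$ has rank at least two.* Choose a sequence of moves from a star $\mathcal C_0$ to $\mathcal C$, and let $x_1,x_2,\dots$ be the loops of $\mathcal C_0$. For $i\ne j$, replacing $x_i$ by $x_j^{\mp1}x_ix_j^{\pm1}$ adds $\pm[x_j]^\vee$ to the framing. It does not change the homology class of any generator.

Repeating such replacements, we obtain a star $\mathcal C_1$ with the same homology classes as $\mathcal C_0$ and with $f_{\mathcal C_1}=f_{\mathcal C_0}+z^\vee$. Apply the chosen sequence of moves to $\mathcal C_1$. By (10), the resulting system has framing $f_{\mathcal C}+z^\vee=f$.

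*Case 3: $\Sigma$ is an annulus with both components marked, and some $o_u\ge2$.* Here $N=\#V$. Apply the graph construction with $o_u$ lowered by one, which gives a tree, and then add a loop $x$ at $u$. Take $\mathcal C$ of this shape. Some tree edge $c$ starts at $u$, and $[x]$ generates $H_1(\Sigma;\mathbb Z)$. Replacing $c$ by $x^jc$ adds $-j[x]^\vee$, so a suitable $j$ gives $f$.

*Case 4: $\Sigma$ is an annulus with both components marked, and all $o_v=1$.* This is the only remaining case. Let $x$ generate $\pi_1(\Sigma,v_0)$. The class $[x]^\vee$ is non-zero on an arc joining the two components. So the framings in question form a torsor over $\mathbb Z[x]^\vee\cong\mathbb Z$.

A system with all out-degrees $1$ consists of a directed cycle with trees directed towards it. Moves (M) alone turn it into a star at any vertex $v_1$ of the cycle. Let $y$ be the loop of that star. If $v_1\ne v_0$, replace $y$ by $ye_{v_0}^{-1}$. Now $v_0$ lies on the cycle, so further moves (M) give a star at $v_0$.

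The loop of this star is $x$ or $x^{-1}$, and two stars at $v_0$ with the same loop are related by (M). By (10), exactly two framings occur, and they differ by $[x]^\vee$. ∎

## 6. Proof of Theorem C

The last assertion of Theorem C is Lemma 3.

Let $\mathrm{DR}^\bullet$ be the quotient of $\Omega^\bullet_SA$ by graded commutators, so that $\mathrm{DR}^0=|A|$ and $\mathrm{DR}^1=|\Omega^1|$. Fix an embedded system $\mathcal C$.

The next lemma is a low-degree form of the standard computation of the cyclic homology of group algebras. We prove it directly, using the reduced contraction of [CEG].

**Lemma 9.** *We have $H^0(\mathrm{DR}^\bullet)=\mathbb K\mathbf 1$, and $H^1(\mathrm{DR}^\bullet)$ is spanned by the closed forms $\lambda(h)$.*

*Proof.* The complex is graded by free homotopy classes, with $|a_0da_1\cdots da_p|$ in the class of $a_0\cdots a_p$. The space $|\Omega^1|$ has the basis $|\omega_cg|$, where $c\in\mathcal C$ and $g$ is a loop at $s(c)$. Its part in the trivial class is the image of $\lambda$. These forms are closed, since $d\omega_c=\omega_c^2=\frac12[\omega_c,\omega_c]$.

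Fix a non-trivial class $x$. Form a graph whose vertices are the loops $g\in\mathscr G$ in this class, with an edge $|\omega_cg|$ from $g$ to $c^{-1}gc$. This is a connected covering of the graph $(V,\mathcal C)$. Its fundamental group is the centraliser of $g$, which is infinite cyclic.

The class-$x$ part of $|\Omega^1|$ is the space of 1-chains of this graph. The form $d|g|$ is the cycle that lifts $g$, so it is non-zero and spans the space of cycles. It remains to show that every closed form in class $x$ is a cycle.

Regard $\Omega^1$ as a sub-bimodule of $\bigoplus_vA1_v\otimes1_vA$, and write its elements as $\alpha=\alpha'\otimes\alpha''$. The formulas
$$\mathsf b|\alpha|=-\alpha''\alpha',\qquad J|\alpha\beta|=\alpha''\beta\alpha'-\beta''\alpha\beta'$$
respect the commutator relations. They define maps $\mathsf b\colon\mathrm{DR}^1\to A$ and $J\colon\mathrm{DR}^2\to\Omega^1$. For paths $a_0,a_1$ whose product is a loop,
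$$\mathsf b|a_0da_1|=[a_0,a_1],\qquad J|da_0\,da_1|=[a_0,da_1]-[a_1,da_0]=d[a_0,a_1].$$
So $Jd=d\,\mathsf b$. Also $\mathsf b|\omega_cg|=c^{-1}gc-g$, so $\mathsf b$ is the boundary map of the graph.

If $\alpha$ is a closed form in class $x$, then $\mathsf b\alpha\in\ker(d\colon A\to\Omega^1)=S$. Since $x$ is non-trivial, $\mathsf b\alpha=0$. ∎

**Every trace-flat connection has the stated form.** Write $\nabla\omega_c=\sum_{c'}\Gamma_{cc'}\otimes\omega_{c'}$. The curvature matrix is $d\Gamma-\Gamma^2$, and $\mathrm{tr}\,\Gamma^2$ is a sum of graded commutators. Hence
$$\mathrm{Tr}(\nabla^2)=d\,\mathrm{Tr}(\nabla-\nabla_{\mathcal C}).\tag{11}$$
The identity of $B$ extends to a map of differential graded algebras $\Omega^\bullet_RB\to\Omega^\bullet_SA\otimes(\Omega^\bullet_SA)^{\rm op}$. On commutator quotients it induces a chain map to $\mathrm{DR}^\bullet\otimes\mathrm{DR}^\bullet$, whose degree-one part is (9).

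So if $\nabla$ is trace-flat, then $\theta(\nabla,\nabla_{\mathcal C})$ is closed. By Lemma 9 and the Künneth formula,
$$\theta(\nabla,\nabla_{\mathcal C})=\lambda(h)\otimes\mathbf 1-\mathbf 1\otimes\lambda(k)+dq\tag{12}$$
for some $h,k\in H_1(\Sigma,V;\mathbb K)$ and $q\in|A|^{\otimes2}$. Lemmas 2 and 1 give the stated form of $\mu^\nabla$.

**Every such map occurs.** By the same lemmas, it suffices to realise every right-hand side of (12). If $N=0$, all of them vanish, so assume $N\ge1$.

By (11), the trace-flat connections form an affine space containing $\nabla_{\mathcal C}$. So the realised values of $\theta$ form a vector space. By Lemma 7, replacing one $\omega_c$ by $c^{-1}\omega_c$ realises $\lambda[c]\otimes\mathbf 1$, and replacing it by $\omega_cc$ realises $-\mathbf 1\otimes\lambda[c]$.

Finally, let $x,y$ be loops at $s(c)$. Take $\Gamma_{cc}=d(x\otimes\bar y)$ and all other entries zero. This connection is trace-flat by (11), and it realises $d(|x|\otimes|y|)$.

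**Vanishing of the modular vector field.** Let $\mu^\nabla=\mu_r^{\xi_r}+\mu_l^{\xi_l}+H_q$. Put $\eta=\xi_l-\xi_r$ and $\xi=\xi_r+\eta/2$, which is admissible. Split $q=q_++q_-$ into its symmetric and skew-symmetric parts. By (2),
$$\mu^\nabla=\mu^\xi+H_{q_-}+Y,\qquad Y(\gamma)=H_{q_+}(\gamma)-\tfrac12\eta(\gamma)(\mathbf 1\otimes\gamma+\gamma\otimes\mathbf 1).$$
We have $\mathrm{fd}\circ H_{q_-}=0$, so (3) and (7) give $\mathbf m_\nabla=-\mathrm{fd}\circ Y$. The two components of $Y$ are flips of each other. Hence $\mathbf m_\nabla=0$ if and only if $Y=0$. This completes the proof of Theorem C. ∎

**Remark.** In Theorem A, flatness cannot be weakened to trace-flatness, even when $\mathbf m_\nabla=0$. Let $x$ be a simple closed curve that crosses a path $\gamma$ exactly once, and take $q=\mathbf 1\wedge x$. Then
$$H_q(\gamma)=\pm(\mathbf 1\otimes\tilde\gamma-\tilde\gamma\otimes\mathbf 1)$$
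for a path $\tilde\gamma\ne\gamma$. By (2), no change of framings produces this term.
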